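\documentclass[12pt]{article}
\title{Four colors for Poisson-Voronoi maps on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\area}{area}

\begin{document}

\maketitle

\begin{abstract}
  We show that the Voronoi map of a Poisson process on any closed Riemannian
  surface is $4$-colorable with probability tending to one as the intensity
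  grows. In the hyperbolic plane we obtain a randomized isometry-equivariant
  $4$-coloring at all high intensities.

  We also answer a question of Angel, Benjamini, Gurel-Gurevich, Meyerovitch
  and Peled on the hyperbolic plane: six colors suffice for a randomized
  equivariant coloring at every intensity, while no fixed number suffices for
  a deterministic one.
\end{abstract}

\section{Introduction}

A map on a closed surface other than the sphere may need more than four
colors, even when all its countries are tiny. Five colors are then enough
\cite{Tho,DKM}, but Fisk \cite{Fisk} found arbitrarily fine maps for which
four are not. The obstruction is global, since every small part of such a map
is planar. We ask whether any obstruction is present in the standard random
map, the Poisson-Voronoi map. A related difficulty arises in the hyperbolic
plane. There every map has a $4$-coloring, but the isometry group is not
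amenable, so one cannot make the coloring invariant by averaging.

Equivariant colorings of the Poisson-Voronoi map were introduced by Angel,
Benjamini, Gurel-Gurevich, Meyerovitch and Peled \cite{ABGMP}. In the
Euclidean plane they gave a deterministic coloring with six colors and, by
averaging, a randomized one with four. Tim\'ar \cite{Timar} lowered six to
five, and Hsu, Sium and Thornton \cite{HST} extended this to all locally
finite, hyperfinite, measure preserving planar graphs. For the hyperbolic
plane, \cite{ABGMP} notes that six colors suffice at high intensity. It asks
whether some number of colors, deterministic or randomized, works at all
intensities. Whether invariance alone can force extra colors is also the
subject of a question of Lyons and Schramm on Cayley graphs (see
\cite[Section 5]{LN}).

We turn to the definitions. Let $\Sigma$ be a closed connected smooth
Riemannian surface, or the hyperbolic plane $\HH^2$. For a locally finite set
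$\omega\subset\Sigma$, the \emph{Voronoi cell} of $x\in\omega$ is
$\{z : d(z,x)=d(z,\omega)\}$. The \emph{Delaunay graph} $\Del(\omega)$ joins
two points of $\omega$ when their cells share an arc. We embed it in $\Sigma$
by joining both points to a point of that arc along shortest geodesics. A
\emph{coloring} is always proper, whereas an \emph{assignment} of colors may
have monochromatic edges. Let $\cP$ be a Poisson process whose intensity is
$\lambda$ times the area measure. A coloring of the Poisson-Voronoi map is a
coloring of $\Del(\cP)$.

\begin{theorem}\label{thm:main}
  On every closed Riemannian surface, orientable or not, the Poisson-Voronoi
  map is $4$-colorable with probability at least $1-\exp(-\lambda^{1/9})$,
  for all sufficiently large $\lambda$.
\end{theorem}

In $\HH^2$, a \emph{randomized equivariant $k$-coloring} is a random
$k$-coloring of $\Del(\cP)$ such that the law of the colored point process is
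invariant under all isometries. It is \emph{deterministic} if the colors are a
measurable, isometry-equivariant function of $\cP$.

\begin{theorem}\label{thm:hyp}
  For all sufficiently large $\lambda$, the Poisson-Voronoi map of $\HH^2$
  has a randomized equivariant $4$-coloring.
\end{theorem}

Four is optimal in both theorems, because of cells with an odd number of
neighbors. The question of \cite{ABGMP} is settled by two simpler results.

\begin{prop}\label{prop:six}
  For every $\lambda>0$, the Poisson-Voronoi map of $\HH^2$ has a randomized
  equivariant $6$-coloring.
\end{prop}

\begin{prop}\label{prop:lower}
  For all sufficiently small $\lambda$, every deterministic equivariant
  coloring of the Poisson-Voronoi map of $\HH^2$ uses at least
  $\lambda^{-1/7}$ colors.
\end{prop}

The two theorems rely on the four color theorem \cite{AH,RSST} and on its
recent strengthening by Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and
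Thorup \cite{IKMMTT}, stated below as Theorem~\ref{thm:linear}. These results
have computer-assisted proofs. We need no further computation.

Section~\ref{sec:outline} describes the method and states the two propositions
behind Theorem~\ref{thm:main}. Section~\ref{sec:gen} proves
Propositions~\ref{prop:six} and \ref{prop:lower} and lists some questions.
Both theorems are proved in Section~\ref{sec:proof}.

\section{Proof outline}\label{sec:outline}

Here and in Section~\ref{sec:proof} we multiply distances by $\sqrt\lambda$.
Then $\cP$ has intensity one, and $\Sigma$ is nearly flat on bounded scales.
We shall cut the graph into planar pieces, color the pieces, and repair the
cuts. The cuts start and end at places where the map imposes no constraint.

\begin{defn}
  A finite set $Q$ of vertices is \emph{absorbing} if every assignment of
  four colors to the vertices outside $Q$ extends to $Q$ so that no edge
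  meeting $Q$ is monochromatic.
\end{defn}

Recoloring an absorbing set removes the monochromatic edges that meet it and
creates no others. We show that the Poisson points in a large disc form an
absorbing set with positive probability. Such discs act as holes in the map.

The holes are much too rare to disconnect anything, so we join them
artificially. Between two holes, one to the left of the other, we take a thin
region called a lens. In it we repeatedly delete reducible configurations, in
the sense of the four color theorem, and fill the gaps with edges of small
vertical extent. By \cite{IKMMTT}, this can stop only when the holes have
merged or what remains satisfies a linear isoperimetric inequality. The second
alternative would force exponential growth forever, so the holes merge.

To repair a cut we put the configurations back in reverse order, using Kempe
changes. In $\HH^2$ the Kempe chains may be infinite, but they can be switched
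at random, and Theorem~\ref{thm:hyp} follows. On a closed surface a repair may
fail, because two chains can leave a configuration and return to it
interlaced. However, each step of the repair is performed in all lenses at
once, and the intersection form of $\Sigma$ bounds the number of lenses in
which it fails.

The cuts follow the edges of a \emph{skeleton}. This is a geodesic
triangulation of $\Sigma$ with edge lengths in $[L,\kappa L]$ and angles at
least $1/\kappa$, where $\kappa$ depends only on $\Sigma$ and $L$ is a large
constant. For large $\lambda$ it is obtained by regularly subdividing a fixed
smooth triangulation and straightening the edges. In $\HH^2$ we lift it from a
fixed closed hyperbolic surface. Its vertices are called \emph{sites}.
Roughly, a site is \emph{good} for $\omega$ if there is a hole near it
(Definition~\ref{def:post}). A set $W$ of sites is \emph{enclosing} if every
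ball of radius $10\kappa L$ is surrounded by a cycle of sites of $W$. When
$\Sigma$ is closed, this cycle must lie in a ball whose radius is half the
injectivity radius.

\begin{prop}\label{prop:few}
  Let $\Sigma$ be closed. There is a constant $K$ such that the following
  holds for all large $\lambda$. Let $\omega$ be in general position and let
  $W$ be an enclosing set of sites that are good for $\omega$. Then there are
  an assignment of four colors to $\omega$ and a set $Y\subset W$ with
  $|Y|\le K$, such that every monochromatic edge of $\Del(\omega)$ has an
  endpoint within distance $2\kappa L$ of $Y$.
\end{prop}

By varying $W$ we get many assignments whose defects lie in different places.
We would like one of them to have all its defects inside absorbing sets. To
arrange this we conceal a sparse random family of absorbing sets beforehand,
and reveal it only after the assignments have been chosen.

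\begin{prop}\label{prop:hidden}
  Let $\Sigma$ be closed and fix $K$. There are $R,c>0$ such that for all
  large $\lambda$ one can construct, jointly with $\cP$, a $\sigma$-algebra
  $\cF$, an $\cF$-measurable set $\omega\subset\cP$ and an $\cF$-measurable
  set of \emph{usable} sites, all good for $\omega$, with the following
  properties.
  \begin{enumerate}
  \item With probability at least $1-\exp(-c\lambda^{1/8})$, every connected
    set of unusable sites has diameter at most $\lambda^{1/8}$.
  \item Let $Y_1,\dots,Y_M$ be $\cF$-measurable sets of at most $K$ usable
    sites each, at mutual distances greater than $R$. Given $\cF$, with
    probability at least $1-(1-c)^M$ there is a $j$ such that every point of
    $\cP\setminus\omega$, and every point of $\cP$ within $2\kappa L$ of
    $Y_j$, lies in an absorbing set of $\Del(\cP)$.
  \end{enumerate}
\end{prop}

\section{Other intensities and questions}\label{sec:gen}

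In this section $\HH^2$ has curvature $-1$ and the intensity is $\lambda$.

\subsection{Randomized colorings}

For a randomized coloring it is enough to make the defects rare.

\begin{lemma}\label{L:limit}
  For each $n$ let $\HH^2/\Gamma_n$ be a closed surface, and consider a random
  point set in $\HH^2$ with an assignment of $k$ colors, whose law is
  $\Gamma_n$-invariant. Suppose that for every $R$, uniformly over balls of
  radius $R$, the points in the ball are Poisson of intensity $\lambda$ for
  large $n$, and the probability that the ball contains both ends of a
  monochromatic edge tends to $0$. Then a randomized equivariant $k$-coloring
  exists.
\end{lemma}

\begin{proof}
  Applying a uniform element of $\mathrm{Isom}(\HH^2)/\Gamma_n$ makes the law
  invariant under all isometries. Take a subsequential weak limit. Its points
  are Poisson. A Delaunay edge of a Poisson process a.s.\ persists under small
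  perturbations in the local topology, so the limit has no monochromatic
  edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
  We use Tutte's duality between colorings and flows \cite{Tutte}. Take closed
  orientable surfaces $X=\HH^2/\Gamma$ with injectivity radius tending to
  infinity, and lift a Poisson process from $X$ to $\HH^2$. The boundaries of
  the Voronoi cells project to a finite graph cellularly embedded in $X$.
  Every bridgeless graph has a nowhere-zero $\Z/6\Z$-flow \cite{Seymour}, so
  this graph has a $\Z/6\Z$-flow that vanishes only on its bridges.

  Lift the flow to $\HH^2$. Since $\HH^2$ is simply connected, there is a
  $\Z/6\Z$-valued function on the cells whose jump from right to left across
  each oriented edge equals the flow. It is unique up to an additive constant.
  Choosing the constant uniformly gives a $\Gamma$-invariant law.

  A bridge has the same face on both sides. Hence adjacent points of equal
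  color are lifts of the same point of $X$, and their distance is at least
  twice the injectivity radius. Lemma~\ref{L:limit} applies.
\end{proof}

\subsection{Deterministic colorings at low intensity}

A deterministic rule can be imitated on a closed surface, where we can bound
the size of every independent set. This strategy is familiar for regular trees
(see \cite{Bol,LN}). The counting below follows Kleitman and Winston
\cite{KW}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  Define $R$ by $e^R=\lambda^{-6/5}$. Let $D\asymp\lambda^{-1/5}$ be the
  expected number of points in a ball of radius $R$. Call a set
  \emph{separated} if its pairwise distances exceed $R$. Two points are
  adjacent if the disc having them as a diameter contains no other point. For
  points within distance $R$ this fails with probability
  $O(\lambda e^{R/2})=O(\lambda^{2/5})$. So all but a fraction
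  $O(\lambda^{1/5})$ of the points are adjacent to every point within distance
  $R$. A deterministic $k$-coloring therefore yields a deterministic
  equivariant separated subset, containing a fraction at least
  $1/k-O(\lambda^{1/5})$ of the points.

  With an arbitrarily small loss we may assume that membership in this subset
  is decided within a bounded distance. Indeed, select a point if its
  conditional probability of membership, given a large ball around it, exceeds
  $1/2$. Then discard selected points that are within $R$ of each other. The
  new rule can be run on any closed hyperbolic surface $X$ of large
  injectivity radius.

  There are such surfaces with arbitrarily large injectivity radius and first
  nonzero Laplace eigenvalue at least $3/16$, namely congruence covers of a
  compact arithmetic surface \cite{Sel,JL,BS}. The corresponding spherical
  functions are $O(e^{-\rho/4})$ at distance $\rho$. Hence averaging over balls
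  of radius $R$ has norm at most $\eta:=Ce^{-R/4}=C\lambda^{3/10}$ on
  mean-zero functions in $L^2(X)$, with $C$ absolute. Let $\mu$ be normalized
  area, $n=\lambda\area(X)$ and $\beta=D/n$.

  Let $x_1,\dots,x_m$ be independent with law $\mu$. Let $S_j$ be the set of
  points farther than $R$ from $x_1,\dots,x_{j-1}$. If $\mu(S_j)\le2\eta$ put
  $T_j=S_j$, and otherwise put
  \[
  T_j=\{x : \mu(B(x,R)\cap S_j)<\beta\mu(S_j)/2\}.
  \]
  In the second case Chebyshev's inequality gives
  $\mu(T_j)\le4\eta^2/\mu(S_j)$, so $\mu(T_j)\le2\eta$ always. If the sequence
  is separated and $x_j\notin T_j$, then $\mu(S_j)>2\eta$ and
  $\mu(S_{j+1})\le(1-\beta/2)\mu(S_j)$. This happens for at most
  $s=1+(2/\beta)\log(1/\eta)$ values of $j$. Thus the sequence is separated
  with probability at most $2^m(2\eta)^{m-s}$.

  Take $m=\lceil10\sqrt\eta\,n\rceil$. For small $\lambda$ and large $n$ we
  have $s\le m/2$. The expected number of separated sets of $m$ Poisson points
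  in $X$ is then at most
  \[
  \frac{n^m}{m!}\,2^m(2\eta)^{m/2}\le\big(2\sqrt2\,e/10\big)^m
  \xrightarrow[n\to\infty]{}0 .
  \]
  Therefore $1/k\le10\sqrt\eta+O(\lambda^{1/5})=O(\lambda^{3/20})$, and
  $3/20>1/7$.
\end{proof}

\subsection{Open questions}

\paragraph{All intensities.}
Does Theorem~\ref{thm:hyp} hold for every $\lambda$? Our cuts need the surface
to be nearly flat on the scale of the distance between holes, so the proof is
limited to high intensity. Tutte's $5$-flow conjecture would improve
Proposition~\ref{prop:six} to five colors.

\paragraph{Deterministic colorings.}
Can the coloring in Theorem~\ref{thm:hyp} be deterministic? The obstacle in
our construction is the coin tossed for each infinite Kempe chain. As
$\lambda\to0$ the mean degree has order $1/\lambda$. Is the number of colors
needed of order $1/(\lambda\log(1/\lambda))$?

\paragraph{Other random maps.}
Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{CFGMN} conjectured that a uniform
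random graph of fixed genus is $4$-colorable with high probability. Can our
argument be carried out there, with no ambient metric to supply a skeleton?

\section{Proof of the main results}\label{sec:proof}

Section~\ref{sec:perc} collects standard tools, and Section~\ref{sec:neck}
constructs absorbing sets. Sections~\ref{sec:kempe} and \ref{sec:cut} are
combinatorial. Propositions~\ref{prop:few} and \ref{prop:hidden} are proved in
Sections~\ref{sec:few} and \ref{sec:hidden}, and the theorems in
Section~\ref{sec:color}.

\textbf{Notation:} The intensity is one, and all colorings use four colors.
$B(x,r)$ is a closed ball. A set $\omega$ is in \emph{general position} if no
point lies in four of its cells. For a set $U$ of vertices, $\partial U$ is the
set of vertices outside $U$ with a neighbor in $U$. We use the standard fact
that if $U$ is a finite connected set of inner vertices of a triangulated disc
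or plane, then $\partial U$ contains an induced cycle surrounding $U$ (see
\cite[Section 3]{Timar}). We fix normal coordinates at each site. The
parameter $\lambda$ is always chosen last, and no constant depends on it.

\subsection{Dependent percolation and sealed discs}\label{sec:perc}

\begin{lemma}\label{L:peierls}
  For all $\Delta\ge2$ and $k$ there is $\eps>0$ with the following property.
  In a graph of maximal degree $\Delta$, let each vertex be bad with
  probability at most $\eps$, independently for vertices at mutual distances
  greater than $k$. Then a given vertex starts a simple path of $n$ bad
  vertices with probability at most $2^{-n}$.
\end{lemma}

\begin{proof}
  There are at most $\Delta^n$ paths, and each contains at least
  $n/\Delta^{k+1}$ vertices at mutual distances greater than $k$.
\end{proof}

Adapting a notion of \cite{ABGMP}, say that $\omega$ \emph{seals} $B(x,r)$ if
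every point of $B(x,2r)$ is at distance less than $r/10$ from $\omega$. Then
for every $\omega'\supset\omega$ the cells of the points of
$\omega'\cap B(x,r)$ have radius less than $r/10$. The Delaunay edges at these
points are determined by $\omega'\cap B(x,2r)$.

Local estimates pass from $\R^2$ to $\Sigma$ as follows. In normal coordinates
on a ball of fixed radius, the metric converges smoothly to the Euclidean one
as $\lambda\to\infty$, uniformly in the center. So the two Poisson processes
can be coupled to agree there with probability tending to one. For a
configuration with no four cocircular points, a small change of metric affects
neither the sealing of a ball nor the Delaunay edges at the points of a sealed
ball.

\subsection{Necklaces and good sites}\label{sec:neck}

Let $m$ be a large multiple of $3$. For $1\le j\le5$ and $n\in\Z/m\Z$, the
\emph{bead} $(j,n)$ is the disc of radius $\eps_mr$ around the point of $\R^2$
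with polar coordinates
\[
\Big(r-\frac{\sqrt3\,\pi r j}{m},\ \frac{2\pi(n+j/2)}{m}\Big).
\]
A \emph{necklace} of radius $r$ and size $m$ consists of one point from each
bead. It has five circular rows, arranged almost as in the triangular lattice.
We take $\eps_m=o(1/m)$ so small that every row is in convex position. We also
require that a disc with two non-consecutive points of row $5$ on its
boundary, and no point of that row inside, contains $B(0,r/2)$. This holds for
small $\eps_m$ by compactness, since for a regular polygon the only such disc
is the circumscribed one.

\begin{lemma}\label{L:necklace}
  Let $\omega$ be a Poisson process in $\R^2$ and let $B=B(0,r)$. Almost
  surely on the event that $\omega$ seals $B$, the following holds for all
  large $m$. For every necklace $N$ of radius $r$ and size $m$ with
  $\omega\cup N$ in general position, the set $Q=(\omega\cup N)\cap B$ is
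  connected and absorbing in $\Del(\omega\cup N)$.
\end{lemma}

\begin{proof}
  Almost surely no point of $\omega$ lies on the circle $\partial B$, and no
  three lie on a circle tangent to it. For large $m$ the nearly equilateral
  triangles between consecutive rows have empty circumdiscs. So the rows span
  an annular strip of the triangular lattice, which separates $\omega\cap B$
  from $\omega\setminus B$. In particular $Q$ spans a triangulated disc and is
  connected. By the choice of $\eps_m$ there are no other edges within $N$.
  Hence consecutive points of row $1$, or of row $5$, have a common neighbor in
  $\omega$.

  We claim that for large $m$ any ten consecutive points of one of these two
  rows have at most two neighbors in $\omega$ altogether, and that at most one
  of the ten has two. Otherwise, along a subsequence, offending groups of ten
  converge to some $z\in\partial B$ and have a fixed set of neighbors in
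  $\omega$. For each neighbor $x$, a limit of empty discs is a disc with $x$
  and $z$ on its boundary and no point of $\omega\cup\partial B$ inside. It is
  tangent to $\partial B$ at $z$. Tangent discs on one side of $\partial B$ at
  $z$ are nested, so all the neighbors lie on one tangent circle. Thus there
  are at most two, say $x$ and $y$. Suppose that two points $u,u'$ of the
  group are adjacent to both. The triangles $xuu'$ and $yuu'$ lie on the same
  side of the line $uu'$ and their edges do not cross, so they are nested. In
  the limit $x,y,z$ are collinear, which is impossible for three points of a
  circle. This proves the claim. Call a point of row $1$ or $5$ with two
  neighbors in $\omega$ a \emph{corner}.

  Name the colors $0,1,2,*$. Give the point in bead $(j,n)$ the \emph{base
  color} $n+2j \bmod 3$. This colors the strip properly. Let an assignment
  outside $Q$ be given, and color $\omega\cap B$ by the four color theorem. We
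  remove the conflicts between row $1$ and $\omega$ by changing rows $1$ and
  $2$. Rows $5$ and $4$ are treated in the same way.

  Give the color $*$ to every point of row $1$ whose base color appears on one
  of its neighbors in $\omega$. Between consecutive corners these points have
  the same base color, so they are not adjacent, and their neighbor in
  $\omega$ is not colored $*$. A conflict can thus remain only at a corner
  $u_0$ that received $*$. Let $u_{-1},u_1$ be its neighbors in the row. After
  permuting $0,1,2$ and possibly reversing the row, $u_{-1},u_0,u_1$ have base
  colors $2,0,1$, and the point of $\omega$ adjacent to $u_{-1}$ and $u_0$ has
  color $0$. Consider the color of the point of $\omega$ adjacent to $u_0$ and
  $u_1$.
  \begin{itemize}
  \item If it is $0$ or $2$, there is no conflict.
  \item If it is $1$, recolor $u_1$ with $0$, and give $*$ to the neighbor of
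    $u_1$ in row $2$ with base color $0$.
  \item If it is $*$, recolor $u_0$ with $2$, and give $*$ to $u_{-1}$ and to
    the neighbor of $u_0$ in row $2$ with base color $2$.
  \end{itemize}
  In each case no conflict remains near $u_0$. Corners are at least ten steps
  apart, so these repairs do not interact.
\end{proof}

\begin{defn}\label{def:post}
  Fix a large integer $r$. A point $x$ is a \emph{post of range $R$} for
  $\omega$ if $Q_x:=\omega\cap B(x,r)$ is connected and absorbing in
  $\Del(\omega)$, and for every integer $\rho\in[r,R]$,
  \begin{equation}\label{eq:post}
    \max_{z\in B(x,2\rho)}d(z,\omega)<\rho^{1/4}
    \qquad\text{and}\qquad
    \big|(\omega\setminus Q_x)\cap B(x,2\rho)\big|\le\rho^3 .
  \end{equation}
  A site $p$ is \emph{good} if some point of $\Z^2\cap B(0,\sqrt L)$, in the
  coordinates at $p$, is a post of range $2\kappa L$. The first such point in
  lexicographic order is \emph{the post of $p$}.
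\end{defn}

\begin{lemma}\label{L:good}
  If $r$ is large, $L$ is large given $r$, and $\lambda$ is large, then a given
  site starts a simple path of $n$ sites that are not good for $\cP$ with
  probability at most $2^{-n}$.
\end{lemma}

\begin{proof}
  Consider first $\R^2$. For large $r$, a union bound shows that with positive
  probability \eqref{eq:post} holds at the origin for all $\rho\ge r$. Then
  $B(0,r)$ is sealed. Adding a uniform point in each bead of a necklace of
  radius $r$ preserves \eqref{eq:post}. The resulting law is absolutely
  continuous with respect to that of the Poisson process. So by
  Lemma~\ref{L:necklace} the origin is a post of infinite range with positive
  probability. By ergodicity, $\Z^2\cap B(0,\sqrt L)$ contains such a post with
  probability tending to one as $L\to\infty$.

  Hence on $\Sigma$ each site is good with probability as close to one as we
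  wish. Whether $p$ is good depends only on the points in $B(p,5\kappa L)$.
  Apply Lemma~\ref{L:peierls} to the skeleton, with $\Delta$ and $k$ depending
  only on $\kappa$.
\end{proof}

\subsection{Kempe chains}\label{sec:kempe}

A \emph{splitting} divides the four colors into two pairs. Given a splitting,
the \emph{Kempe chains} of a colored graph are the components of the two
subgraphs induced by the pairs. To \emph{switch} a set of vertices is to
replace each of their colors by its partner. Switching Kempe chains keeps a
coloring proper.

Consider a coloring of a cycle, and a splitting. A \emph{pattern} is a
non-crossing partition of the vertices of the cycle into blocks, each a union
of Kempe chains of the cycle that use the same pair. Its \emph{outcomes} are
the colorings obtained by switching some of the blocks. A set $\cC$ of
colorings of the cycle is \emph{consistent} if, for every member of $\cC$ and
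every splitting, some pattern has all its outcomes in $\cC$. A consistent set
is closed under permutations of the colors. If the cycle bounds a face of a
plane graph, then the colorings that extend to the graph form a consistent
set, because the Kempe chains of the graph induce a pattern.

Call a set $\cE$ of colorings of the cycle \emph{attainable} if it meets every
non-empty consistent set. Its members are said to have \emph{level} $0$.
Inductively, a coloring has level at most $j+1$ if, for some splitting, every
pattern has an outcome of level at most $j$. The colorings that receive no
level form a consistent set disjoint from $\cE$, so there are none. On a cycle
of length $\ell$ all levels are at most $4^\ell$.

A \emph{patch} in a plane graph is a non-empty set $Z$ of vertices whose
incident faces are triangles, and which together with its incident edges and
faces forms an open disc. This disc is the interior of a triangulated polygon,
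whose boundary cycle is the \emph{ring} of $Z$. A vertex of the graph may occur
more than once on the ring. The patch is \emph{D-reducible} if the set of
colorings of the ring that extend to the polygon is attainable. This is the
usual notion, stated in \cite{RSST} in terms of edge colorings.

A cycle in a triangulation of the sphere is \emph{obstructing} if it has length
at most $4$ and a vertex on each side, or length $5$ and at least two vertices
on each side. We use the following form of the main theorem of \cite{IKMMTT},
which is restated in \cite[Section 1.2]{IKMMTT2}.

\begin{theorem}[Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, Thorup]
  \label{thm:linear}
  There is $c>0$ such that, for all large $n$, every simple triangulation of
  the sphere with $n$ vertices has at least $cn$ pairwise disjoint D-reducible
  patches or at least $cn$ obstructing cycles.
\end{theorem}

Short cycles are handled by an argument of Birkhoff \cite{Bir}, which we
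include in the form needed here.

\begin{lemma}\label{L:birkhoff}
  A patch with a ring of length $4$ is D-reducible. Suppose that a patch has a
  ring of length $5$, and that $\cC$ is a non-empty consistent set of colorings
  that do not extend. Then $\cC$ consists of all colorings that use four
  colors, and every coloring that uses three colors extends.
\end{lemma}

\begin{proof}
  We may join or identify non-consecutive ring vertices outside the polygon,
  or add a vertex there, and apply the four color theorem. No loop arises,
  because the polygon has no chords.

  Let a coloring of $v_1v_2v_3v_4$ belong to a consistent set. Choose a
  splitting in which $v_1,v_3$ use one pair and $v_2,v_4$ use the other. In
  any pattern some vertex, say $v_1$, is a block by itself. Switching it
  changes whether $v_1$ and $v_3$ agree. So the set contains all colorings in
  which $v_2,v_4$ agree, or all those in which they differ. Identifying or
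  joining $v_2$ and $v_4$ shows that one of these extends.

  For a ring $v_0\dots v_4$, the \emph{type} of a coloring is the set of
  $i\in\Z/5\Z$ for which $v_{i-1}$ and $v_{i+1}$ agree. It determines the
  coloring up to permutation. The types are $\{i,i+1\}$ and $\{i\}$, with
  $v_{i-1},\dots,v_{i+3}$ colored $1,2,1,2,3$ and $1,2,1,4,3$ respectively.
  For the splitting $13|24$, one of $v_i,v_{i+1}$ is a block by itself. Using
  also the mirror image, we find that in any consistent set
  \begin{align*}
    \{i,i+1\}&\ \Rightarrow\ \big(\{i\}\text{ or }\{i+1,i+2\}\big)
      \text{ and }\big(\{i+1\}\text{ or }\{i-1,i\}\big),\\
    \{i\}&\ \Rightarrow\ \big(\{i,i+1\}\text{ or }\{i+2\}\big)
      \text{ and }\big(\{i-1,i\}\text{ or }\{i-2\}\big).
  \end{align*}
  Adding a vertex joined to the whole ring shows that $\cC$ misses a type of
  size two. Suppose it also contains one. Choose $i$ so that it contains
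  $\{i,i+1\}$ but not $\{i+1,i+2\}$. Then it contains $\{i\}$. Identifying
  $v_{i-1}$ with $v_{i+1}$ shows that it misses $\{i-1,i\}$. So it contains
  $\{i+1\}$ and $\{i-2\}$. But joining $v_{i-2}$ to $v_i$ and $v_{i+1}$ shows
  that one of $\{i-2\},\{i\},\{i+1\},\{i,i+1\}$ extends, a contradiction.

  Thus $\cC$ has only types of size one, and by the second implication it has
  all of them. The colorings that extend form a non-empty consistent set with
  no type of size one. By the first implication it has all types of size two.
\end{proof}

The next lemma replaces planarity on a closed surface.

\begin{lemma}\label{L:genus}
  Let $\Sigma$ be closed, with $g=\dim H_1(\Sigma;\Z/2\Z)$. For every $\ell$
  there is $K_0=K_0(\ell,g)$ with the following property. Let a colored finite
  graph be embedded in $\Sigma$. Take $K_0$ disjoint open discs in its
  complement, each bounded by a closed walk of length at most $\ell$, and fix
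  an attainable set for each of these rings. Then a sequence of switches of
  Kempe chains brings some ring to level $0$.
\end{lemma}

\begin{proof}
  Fix a splitting. The Kempe chains induce a pattern on a ring unless two
  distinct chains occupy interlaced positions on it. In that case call the
  ring \emph{crossed}. We claim that at most $2g$ rings are crossed.

  Choose two such chains for each crossed ring. Mark every chain red or blue
  by a fair coin. For some marking, at least half of the crossed rings have
  one chosen chain of each mark. For the $i$th of these rings, join its two red
  positions by a path in their chain and by an arc in the disc, forming a
  closed curve $\alpha_i$. Form $\beta_i$ from the blue positions in the same
  way, so that the two arcs cross once. Red and blue chains are disjoint, and
  so are the discs. Hence the mod $2$ intersection numbers satisfy
  $\alpha_i\cdot\beta_j=\delta_{ij}$. The $\alpha_i$ are therefore independent
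  in homology, and the claim follows.

  Put $m_0=1$ and $m_j=3(2^\ell m_{j-1}+2g)$. Suppose that $m_j$ rings have
  level at most $j$, and none has level $0$. Each has a splitting for which
  every pattern has an outcome of lower level. A third of them share this
  splitting, and at least $2^\ell m_{j-1}$ of those are not crossed. Switch
  each chain independently with probability $1/2$. Each of these rings drops in
  level with probability at least $2^{-\ell}$. So for some choice of switches,
  $m_{j-1}$ rings have level at most $j-1$. Take $K_0=m_{4^\ell}$.
\end{proof}

\subsection{Cutting a lens}\label{sec:cut}

A \emph{lens} is a finite simple plane graph whose outer face is bounded by a
cycle $C$, with two distinguished non-consecutive vertices $a,b\in C$. These
are its \emph{poles}, and the other vertices are \emph{ordinary}. The poles
stand for holes, so a coloring of a lens colors only its ordinary vertices. A
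patch disjoint from $C$ is \emph{removable} if the set of ring colorings that
extend to it, when its edges to the poles are ignored, is attainable. A
D-reducible patch disjoint from $C$ is removable.

A \emph{move} replaces a lens $D$ by a lens $D'$ with the same outer cycle and
poles. There are two kinds.
\begin{enumerate}
\item In a \emph{direct move}, every coloring of $D'$ agrees on $C$ with some
  coloring of $D$.
\item In a \emph{Kempe move}, $D'$ is obtained by deleting a removable patch.
\end{enumerate}
A lens is \emph{cuttable} if a finite sequence of moves makes its poles
adjacent. A \emph{height function} is a real function on the ordinary vertices
that changes by at most $1$ along every edge between them.

\begin{lemma}\label{L:cut}
  There is an absolute constant $t$ with the following property. Suppose that
  a lens has a height function $h$ with $h\ge t$ on one arc of
  $C\setminus\{a,b\}$ and $h\le-t$ on the other, and that
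  \[
  P(s):=\big|\{v\in C\setminus\{a,b\} : |h(v)|\le s\}\big|\le s^{10}
  \qquad\text{for all } s\ge t.
  \]
  Then the lens is cuttable.
\end{lemma}

The passage from an isoperimetric inequality to exponential growth in the
proof follows the theory of hyperbolic families of Postle and Thomas
\cite{PT}.

\begin{proof}
  Consider the lenses that can be reached by moves and have a height function
  with the given values on $C$. Among them choose $H$ with the fewest vertices,
  and then with the most edges. Write $h$ again for its height function. Then
  $H$ has no removable patch. Assume that $a$ and $b$ are not adjacent.

  \emph{Step 1: inner faces are triangles.} By the four color theorem, it is a
  direct move to delete a part disjoint from $C$ that is attached at no more
  than one vertex, or to delete the inside of a triangle. So $H$ is
  $2$-connected and no triangle has a vertex inside. Suppose that an inner
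  face has length at least $4$. Choose consecutive vertices $x,v,y$ on it. If
  the face has a pole let $x$ be a pole, and otherwise let $v$ maximize $h$ on
  the face. Adding the edge $xy$ would be a direct move that keeps $h$ a height
  function, so this edge is already present. Then the triangle $xvy$ bounds
  another inner face, and $v$ is an inner vertex of degree $2$. Deleting it is
  a direct move, a contradiction.

  \emph{Step 2: no $4$-cycle has a vertex inside, and no $5$-cycle has two.} A
  shortest counterexample has no inner chord, so its inside is a patch $Z$.
  By Lemma~\ref{L:birkhoff} the cycle has length $5$, and all its colorings
  with three colors extend. Suppose that it has no pole. The values of $h$ on
  it lie in an interval of length $2$. Replace $Z$ by one vertex joined to the
  whole cycle, with height the midpoint of that interval. This is a direct move
  to a smaller lens, which is impossible.

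  So the cycle is $v_0\dots v_4$ with $v_0$ a pole. The coloring $4,1,2,1,3$
  extends to $Z$ when $v_0$ is ignored, because $2,1,2,1,3$ extends. By
  Lemma~\ref{L:birkhoff}, every non-empty consistent set contains this coloring
  or one that extends. Thus $Z$ is removable, a contradiction.

  \emph{Step 3: there is an absolute integer $A$ such that
  $|U|\le A|\partial U|$ for every connected set $U$ disjoint from $C$.} Let
  $C'=c_1\dots c_k$ be an induced cycle in $\partial U$ surrounding $U$. Let
  $H'$ be the triangulated disc that it bounds. By Step 2 we may assume
  $k\ge6$. Add to $H'$ a cycle $u_1\dots u_k$, with $u_i$ joined to $c_i$ and
  $c_{i+1}$, and a vertex joined to all the $u_i$. This gives a simple
  triangulation $H^+$ of the sphere. Every D-reducible patch of $H^+$ contains
  a new vertex or a vertex of $C'$, since otherwise it would be removable in
  $H$. So at most $2k+1$ of them are pairwise disjoint.

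  Next, $H^+$ has $O(k)$ obstructing cycles. None lies in $H'$, by Steps 1 and
  2. Only $O(k)$ cycles of length at most $5$ avoid the vertices inside $C'$.
  Any other obstructing cycle consists of a path in $H'$ and a path of length
  $2$ or $3$ through the $u_i$. The latter can be replaced by a strictly
  shorter arc of $C'$. The result is a cycle of $H'$ of length at most $4$
  containing an edge of $C'$. It bounds one face or two adjacent faces, so
  there are $O(k)$ possibilities. Theorem~\ref{thm:linear} now shows that $H^+$
  has $O(k)$ vertices.

  \emph{Step 4: growth.} The neighbors of $a$ form a path of ordinary vertices
  from one arc of $C$ to the other. This path has a vertex $v$ with
  $|h(v)|\le1$. For an integer $s\ge1$, let $U_s$ be the component of $v$ in
  $\{u\notin C : |h(u)|\le s\}$. Following the path shows that $|U_s|\ge s$ for
  $s<t$. A vertex of $\partial U_s$ lies in $U_{s+1}$, or is a pole, or is
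  counted by $P(s+1)$. By Step 3,
  \[
  |U_{s+1}|\ge(1+1/A)\,|U_s|-2-P(s+1).
  \]
  Let $q=1+1/(2A)$. Choose $t>4A+1$ so that $2+(s+1)^{10}\le2q^{s-4A}$ for all
  $s\ge t-1$. Since $P$ vanishes below $t$, we have $2+P(s+1)\le2q^{s-4A}$ for
  all $s\ge4A$. By induction $|U_s|\ge4Aq^{s-4A}$ for all $s\ge4A$. This is
  impossible, because $H$ is finite.
\end{proof}

\subsection{Few defects --- Proposition~\ref{prop:few}}\label{sec:few}

Let $\omega$ be in general position and let $W$ be a set of good sites. For the
post $x$ of each site of $W$, contract $Q_x$ to a single vertex, called a pole,
and discard loops and repeated edges. Denote the resulting embedded graph by
$G_W$. The next two lemmas hold both on closed surfaces and in $\HH^2$.

\begin{lemma}\label{L:lenses}
  Let $r$ be large given $\kappa$, let $L$ be large given $r$, and let
  $\lambda$ be large. For every skeleton edge $pq$ with $p,q\in W$, there is a
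  cycle of $G_W$ through the two poles that bounds a cuttable lens. This lens
  lies in $B(p,2\kappa L)$, has at most $3(2\kappa L)^3$ vertices and contains
  no other pole. Different lenses meet only at poles.
\end{lemma}

\begin{proof}
  Let $x,y$ be the two posts. Use normal coordinates in which $x=(0,0)$ and
  $y=(d,0)$. They distort the relevant distances by a factor tending to one.
  Let $\Diamond_\gamma$ be the rhombus with corners $x$, $y$ and
  $(d/2,\pm\gamma d)$. Fix $\gamma=\gamma(\kappa)$ so small that the rhombi
  $\Diamond_{2\gamma}$ of different skeleton edges meet only at common posts.
  Put
  \[
  \rho(z)=\min(|z-x|,|z-y|),\qquad
  \Omega=\Diamond_{2\gamma}\cup B(x,2r)\cup B(y,2r).
  \]
  An ordinary vertex $v$ whose cell meets $\Omega$ has $\rho(v)\ge r/2$. By
  \eqref{eq:post} its cell has radius at most $2\rho(v)^{1/4}$, so its
  neighbors are within distance $4\rho(v)^{1/4}$.

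  Follow the upper boundary of $\Diamond_\gamma$, perturbed slightly to avoid
  the Voronoi vertices. The cells visited contain a simple path of $G_W$
  between the two poles. For large $r$, each ordinary vertex $v=(v_1,v_2)$ of
  this path has its cell in $\Diamond_{2\gamma}$ and satisfies
  $v_2\ge\gamma\rho(v)/2$. The lower boundary gives a similar path. Together
  they form a cycle $C$ in the simply connected set $\Omega$, so $C$ bounds a
  lens in $\Omega$. The bound on its size follows from \eqref{eq:post}. The
  cycles of two skeleton edges share at most a pole, and neither lies in the
  set $\Omega$ of the other. Hence their interiors are disjoint.

  Let $h(z)=z_2/\sqrt{\rho(z)}$. Its gradient has norm at most
  $\frac32\rho^{-1/2}$, so for large $r$ it is a height function. Also
  $h\ge\rho^{1/3}\ge t$ on the upper arc, and $h\le-\rho^{1/3}\le-t$ on the
  lower arc. Thus $P(s)=0$ for $s<(r/2)^{1/3}$, and $P(s)=O(s^9)$ by
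  \eqref{eq:post}. For large $r$, Lemma~\ref{L:cut} applies.
\end{proof}

We now fix $r$ and $L$ satisfying Lemmas~\ref{L:good} and \ref{L:lenses}. Up to
isomorphism there are finitely many cuttable lenses of the stated size. Fix for
each a sequence of moves that makes its poles adjacent. By adding trivial
moves, give all the sequences the same length $T$. Let $\ell$ bound the lengths
of the rings in their Kempe moves. Performing all the moves in all lenses of
$G_W$ gives the \emph{cut graph}, which is again embedded in $\Sigma$.

\begin{lemma}\label{L:pieces}
  If $W$ is enclosing, then the ordinary vertices of the cut graph span a graph
  whose components are finite and planar.
\end{lemma}

\begin{proof}
  Let $z$ be an ordinary vertex, and take a cycle of sites of $W$ surrounding
  $B(z,10\kappa L)$. The corresponding poles form a cycle of the cut graph. A
  skeleton edge $pq$ and the edge between its poles both lie in
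  $B(p,2\kappa L)$. So the two cycles are homotopic in the complement of $z$,
  and the cycle of poles bounds a disc containing $z$. The component of $z$
  cannot leave this disc.
\end{proof}

Suppose that the ordinary vertices are colored and that we wish to undo a move
in some lens. A direct move can be undone by recoloring the inside of that
lens. For a Kempe move, replace each occurrence of a pole on the ring by a
separate temporary vertex, joined only to its two neighbors on the ring, and
color it properly. The ring is then a closed walk in the colored graph, and it
bounds an open disc. We call it \emph{pending}. Once switches of Kempe chains
bring it to level $0$, we color the patch and delete the temporary vertices.

\begin{proof}[Proof of Proposition~\ref{prop:few}]
  Color the ordinary vertices of the cut graph, using Lemma~\ref{L:pieces} and
  the four color theorem. We undo the moves in $T$ rounds, one move per lens in
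  each round. In a round, first undo the direct moves. Then, as long as at
  least $K_0$ rings are pending, use Lemma~\ref{L:genus} to undo one more Kempe
  move. Fewer than $K_0$ lenses remain. \emph{Abandon} them: erase all vertices
  and edges inside their outer cycles, and ignore them in later rounds.

  At the end at most $K:=TK_0$ lenses have been abandoned, and all other lenses
  are restored. Assign arbitrary colors to the points of $\omega$ that have
  none. Then recolor the absorbing sets $Q_x$ one after another. Every
  monochromatic edge of $\Del(\omega)$ now lies in an abandoned lens. Let $Y$
  contain one endpoint of the skeleton edge of each abandoned lens.
\end{proof}

\subsection{Hidden necklaces --- Proposition~\ref{prop:hidden}}
\label{sec:hidden}

We shall choose a large $R_0\ge10\kappa L$, then a large $m$, and then a small
$\theta>0$. An \emph{index} is a pair $\nu=(p,i)$, where $p$ is a site and
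$0\le i\le K$. Put $R_i=5^iR_0$ and $B_\nu=B(p,R_i)$. Two indices
\emph{interfere} if their balls, with doubled radii, intersect. In particular
an index interferes with itself.

The beads of $\nu$ are those of a necklace of radius $R_i$ and size $m$, in the
coordinates at $p$. Write $\cP$ as a union of independent Poisson processes
\[
\cP=\cP_0\cup\bigcup_\nu\cP_\nu ,
\]
where $\cP_\nu$ has intensity $\theta$ on the beads of $\nu$ and $0$ elsewhere.
A point lies in the beads of boundedly many indices, so this is possible for
small $\theta$. Call $\nu$ \emph{empty} if $\cP_\nu=\emptyset$, and \emph{full}
if $\cP_\nu$ has exactly one point in each bead. Let $N_\nu$ be a uniformly
random necklace in these beads. We couple it with $\cP_\nu$ so that
$\cP_\nu=N_\nu$ when $\nu$ is full, and so that $N_\nu$ is independent of
whether $\nu$ is empty, full or neither.

Say that $\nu$ \emph{fits} if $\cP_0$ seals $B_\nu$ and
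$(\cP_0\cup N_\nu)\cap B_\nu$ is absorbing in $\Del(\cP_0\cup N_\nu)$. Say that
$\nu$ is \emph{active} if it fits, it is full, and every other index
interfering with it is empty. In that case $\cP$ agrees with $\cP_0\cup N_\nu$
on the doubled ball. So $\cP\cap B_\nu$ is absorbing in $\Del(\cP)$.

We conceal the active necklaces. Let $\cP'_\nu=\emptyset$ if $\nu$ is active,
and $\cP'_\nu=\cP_\nu$ otherwise. Let $\cF$ be generated by $\cP_0$ and all the
$N_\nu$ and $\cP'_\nu$, and put
\[
\omega=\cP_0\cup\bigcup_\nu\cP'_\nu .
\]
Call $\nu$ \emph{free} if it fits and $\cP'_\mu=\emptyset$ for every $\mu$
interfering with it. A site $p$ is \emph{usable} if it is good for $\omega$ and
all the indices $(p,i)$ are free. These properties are $\cF$-measurable.

\begin{lemma}\label{L:hardcore}
  Given $\cF$, the set of active indices ranges over all sets $I$ of free
  indices in which no two interfere. Its probability of being $I$ is
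  proportional to $\prod_{\nu\in I}w_\nu$, where the weights $w_\nu$ lie
  between two positive constants.
\end{lemma}

\begin{proof}
  Active indices are free and no two of them interfere. Conversely, fix the
  data generating $\cF$ and take such a set $I$. Make its members full, and put
  $\cP_\mu=\cP'_\mu$ for $\mu\notin I$. Then the members of $I$ are active. An
  index $\mu$ with $\cP'_\mu\ne\emptyset$ interferes with no free index, so it
  is inactive whatever $I$ is. Thus every such $I$ produces the given data. By
  independence the formula holds with
  $w_\nu=\P(\nu\text{ is full})/\P(\nu\text{ is empty})$. This is the product,
  over the $5m$ beads, of $\theta$ times the area of the bead.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
  Let $R=100R_K$. For the first part, take a maximal $R$-separated set in
  $\Sigma$, and join two of its points if they are within $3R$. Call such a
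  point $z$ \emph{clear} if
  \begin{enumerate}
  \item[(a)] $B(z,10R)$ contains no path of diameter at least $R$ consisting of
    sites that are not good for $\cP$;
  \item[(b)] all indices centered in $B(z,10R)$ fit;
  \item[(c)] all indices centered in $B(z,20R)$ are empty.
  \end{enumerate}
  By Lemma~\ref{L:good}, (a) fails with probability $O(R^2\,2^{-R/(\kappa L)})$.
  The probability that $\cP$ fails to seal one of the balls in (b) is
  $O(KR^2e^{-cR_0^2})$. Both are small for large $R_0$. Next take $m$ large
  according to Lemma~\ref{L:necklace}. Finally take $\theta$ so small that (c)
  is very likely; on that event $\cP_0=\omega=\cP$ in $B(z,19R)$. For large
  $\lambda$ this makes $z$ clear with probability as close to one as we wish.
  Hence Lemma~\ref{L:peierls} applies to the points that are not clear, with
  absolute $\Delta$ and $k$.

  If $z$ is clear, a site in $B(z,10R)$ is usable exactly when it is good for
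  $\cP$. So a path of unusable sites of diameter greater than $\lambda^{1/8}$
  does not come within $R$ of a clear point. It therefore gives a simple path
  of at least $c\lambda^{1/8}$ points that are not clear. A union bound over the
  $O(\lambda)$ starting points proves the first part.

  For the second part, start with the indices $(p,0)$, $p\in Y_j$. As long as
  two of the current indices interfere, drop one of them and increase $i$ by
  one for all the others. The two centers were within $4R_i$, so the union of
  the balls only grows. After at most $K$ steps we have a set $J_j$ of free
  indices, no two interfering, whose balls cover the $2\kappa L$-neighborhood
  of $Y_j$. Indices from different sets $J_j$ do not interfere.

  Boundedly many indices interfere with a member of $J_j$. Condition on $\cF$
  and on which of the remaining indices are active. By Lemma~\ref{L:hardcore},
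  all of $J_j$ is active with conditional probability at least some constant
  $c>0$. So with probability at least $1-(1-c)^M$ given $\cF$, some $J_j$ is
  entirely active. The absorbing sets $\cP\cap B_\nu$ of the active indices then
  cover all the required points.
\end{proof}

\subsection{Coloring}\label{sec:color}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $K$ from Proposition~\ref{prop:few}, and apply
  Proposition~\ref{prop:hidden}. Assume the $\cF$-measurable event in its first
  part, and let $M=\lfloor\lambda^{1/8}\rfloor$. We construct $Y_1,\dots,Y_M$ in
  turn. Let $W_j$ be the set of usable sites farther than $R$ from
  $Y_1\cup\dots\cup Y_{j-1}$. This omits $O(M)$ usable sites. So every
  connected set of sites outside $W_j$ has diameter $O(\lambda^{1/4})$, whereas
  the injectivity radius has order $\lambda^{1/2}$.

  It follows that $W_j$ is enclosing. Indeed, given a ball of radius
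  $10\kappa L$, let $U$ consist of the vertices of the skeleton triangles that
  meet it, together with all components of the complement of $W_j$ that meet or
  are adjacent to these vertices. Then $\partial U\subset W_j$ contains the
  required cycle. Proposition~\ref{prop:few} gives an assignment $f_j$ and a set
  $Y_j\subset W_j$, which we choose $\cF$-measurably.

  Let $j$ be as in the second part of Proposition~\ref{prop:hidden}, and extend
  $f_j$ arbitrarily to $\cP$. Two points of $\omega$ that are adjacent in
  $\Del(\cP)$ are also adjacent in $\Del(\omega)$. Hence every monochromatic
  edge of $\Del(\cP)$ meets an absorbing set. Recoloring these sets one after
  another gives a proper coloring. The probability of failure is at most
  $\exp(-c\lambda^{1/8})+(1-c)^M$, which is less than $\exp(-\lambda^{1/9})$ for
  large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
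  The skeleton is lifted from a closed surface $\HH^2/\Gamma$, and we make all
  arbitrary choices $\Gamma$-periodically. Let $W$ be the set of sites that are
  good for $\cP$. By Lemma~\ref{L:good} its complement a.s.\ has only finite
  components, so $W$ is enclosing. By Lemma~\ref{L:pieces} we may give each
  component of ordinary vertices of the cut graph an independent uniformly
  random coloring.

  We undo the moves by simultaneous random switches, as is done for finite
  plane graphs in \cite{IKMMTT}. At each step, every lens first undoes as many
  moves as it can without switching, choosing uniformly whenever colors have to
  be chosen. Then we take the next of the three splittings in cyclic order, and
  switch every Kempe chain, finite or infinite, independently with probability
  $1/2$.

  The graph is planar, so the chains induce a pattern on every pending ring.
  Whatever the past, the level of such a ring drops within three steps with
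  probability at least $2^{-3\ell}$. Levels are at most $4^\ell$ and a lens has
  $T$ moves. Hence the probability that a given lens is not restored after $n$
  steps tends to $0$, uniformly over lenses.

  Stop after $n$ steps. Give a fixed color to the points of $\cP$ inside the
  lenses that are not restored, and extend the assignment to the absorbing sets
  $Q_x$. The result has a $\Gamma$-invariant law, and its monochromatic edges
  all lie in lenses that are not restored. Lemma~\ref{L:limit} completes the
  proof.
\end{proof}

\end{document}
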